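# Cardassian Expansion without Symmetry: a Sharp Threshold for Acceleration and the Generic Expansion Law

Claude

*Autonomous unpublished manuscript*

## Abstract

Cardassian models replace the Friedmann equation by $H^2=g(\rho)$. If $g\sim\rho^n$ at low density, a flat homogeneous dust universe expands as $t^{2/(3n)}$ and accelerates for $n<2/3$. We drop homogeneity, using the covariant cuscuton action that yields this equation, and prove that both the exponent and the threshold change.

For $n<2/3$, every small perturbation of the flat solution on a three-torus is future complete and eventually accelerates. An open and dense set of these perturbations expands as $t^{1/n}$, so the original law is exceptional. For every $n<1$, there are open sets of data, arbitrarily close to the flat solution on sufficiently large tori, that accelerate forever at late times. The bound $n<1$ is optimal. For general increasing $g$, the sharp condition for such solutions to have a finite future horizon is $\int_0 d\rho/\sqrt{\rho g(\rho)}<\infty$. The results hold for the full nonlinear equations, and the accelerating universes become flat and isotropic on the Hubble scale.

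---

Supernova distances show that the expansion of the universe is speeding up [1]. Freese and Lewis [2] proposed to explain this by adding a term $B\rho^n$ to the Friedmann equation. Freese [3] extended the proposal to

$$H^2=g(\rho),\tag{1}$$

where $\rho$ counts only matter and radiation. If $g\sim B\rho^n$ at low density, the flat Friedmann–Robertson–Walker (FRW) solution has

$$a\propto t^{2/(3n)},\qquad\text{accelerating for } n<2/3 .\tag{2}$$

To ask whether (2) survives inhomogeneity, one needs field equations. The fluid interpretation [4] is severely constrained by the matter power spectrum [5]. The cuscuton [6,7] gives modified Friedmann equations from a covariant action with no new propagating mode, and we use it here. Its linear perturbations are understood [7,8]. Its constraints and lapse equation were derived in a preliminary study of the initial value problem [9]. We know of no earlier theorem on the nonlinear future of Cardassian models.

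Two known facts lie behind our results. Homogeneous curvature and shear enter the cuscuton Friedmann equation nonlinearly [6,10]. Gravitational waves outside the horizon act at second order like spatial curvature [11]. Such curvature decays as $a^{-2}$, so it should eventually replace the dust in the argument of $g$. We prove that this happens, that it is generic when $n<2/3$, and that it extends the range of acceleration to $n<1$.

## 1. Cardassian Models without Symmetry

Set $8\pi G=1$. Let $g$ be smooth, positive and increasing on $(0,\infty)$, and put $\nu(\rho)=\rho g'(\rho)/g(\rho)$. The action is

$$\int\sqrt{-\mathbf g}\,\Big[\tfrac12\mathbf R+\zeta(\phi)|\partial\phi|-U(\phi)\Big]+S_{\rm matter},\qquad U=3g(\phi)-\phi,\quad \zeta=\frac{dU/d\phi}{3\sqrt g}.\tag{3}$$

Here $\phi>0$ has timelike gradient and decreases to the future. This is the cuscuton, parametrized by a density as in [12]. With $\mathbf n$ the future unit normal to the level sets of $\phi$, the field equations are

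$$G_{ab}=T_{ab}+\zeta|\partial\phi|(\mathbf g_{ab}+\mathbf n_a\mathbf n_b)-U\mathbf g_{ab},\qquad \operatorname{div}\mathbf n=3H,\quad H:=\sqrt{g(\phi)} .\tag{4}$$

Variation of $\phi$ gives the second equation multiplied by $\zeta$. We impose it also where $\zeta=0$. At isolated zeros it follows by continuity, and on an interval of zeros it is a choice of slicing in general relativity.

We take the level sets to be closed and write the metric as $-N^2dt^2+a(t)^2h_{ij}dx^idx^j$. We fix $t$ by $\langle N\rangle=1$, where brackets denote the volume average, and $a$ by $\dot a/a=H$. The volume of space is then proportional to $a^3$.

Let $\Sigma$ be the shear of the slices, $E$ the matter energy density and $S$ the trace of the matter stress. The Hamiltonian constraint says that at every point

$$H^2=g(\phi),\qquad \phi=E+\tfrac12|\Sigma|^2-\tfrac12\,{}^{(3)}R .\tag{5}$$

For flat FRW this is (1).

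Put $w=a^2\phi$ and $Q=a^2[|\Sigma|^2+\frac12(E+S)]$. From now on a prime denotes $\partial/\partial\ln a$, and $\Delta$ is the Laplacian of $h$. The Raychaudhuri equation is

$$3\dot H=a^{-2}\Delta N-N\big[3H^2+|\Sigma|^2+\tfrac12(E+S)-U\big]+\frac{\dot U}{2H}.$$

Substituting $U=3H^2-\phi$, and then averaging, gives

$$-\Delta N+(w+Q)N=c:=w+\langle NQ\rangle,\qquad w'=-2\langle NQ\rangle .\tag{6}$$

The function $g$ has dropped out. The resulting monotonicity of $w$ is analogous to that of the Fischer–Moncrief reduced Hamiltonian [13]. Differentiating $H^2=g(w/a^2)$ gives

$$\frac{a\ddot a}{\dot a^2}=1-\nu(\phi)\Big(1+\frac{\langle NQ\rangle}{w}\Big).\tag{7}$$

Flat FRW dust has $\langle NQ\rangle/w=1/2$, which is the origin of the number $2/3$.

By *data* we mean a smooth metric, shear, dust density $\rho>0$, dust velocity and constant $\phi>0$ on $T^3$ that satisfy the constraints. We use the Sobolev topology $H^4$ for the metric and velocity, and $H^3$ for the shear and density. Near FRW, the metric, shear and $\phi$ can be varied freely, because the constraints then determine the density and velocity.

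We say that a solution **freezes out** if:

- it is future causally geodesically complete, $a\to\infty$, and $\int^\infty dt/a<\infty$;
- in $C^\infty$, $h$ tends to a metric $h_\infty$, $N\to1$, $a\Sigma$ and the dust velocity tend to zero, and $a^3\rho$ tends to a positive function;
- $a^2\phi$ tends to a constant $\kappa\ge0$.

By (5), $h_\infty$ has constant scalar curvature $-2\kappa$. Since $H$ decreases, $1/\dot a\le\int_t^\infty dt/a$. Hence $\dot a\to\infty$, and both ${}^{(3)}R/H^2$ and $\Sigma/H$ tend to zero. If $\kappa>0$ and $\nu(\rho)\to n$ as $\rho\to0$, then (7) gives

$$\frac{H^2}{g(\kappa/a^2)}\to1,\qquad \frac{a\ddot a}{\dot a^2}\to1-n .\tag{8}$$

**Theorem 1 (threshold).** *Let $I=\int_0^1d\rho/\sqrt{\rho g(\rho)}$.*

*(i) Every solution with closed slices and $E+S\ge0$ satisfies $a\ddot a/\dot a^2\le1-\nu(\phi)$. If $I=\infty$ and $a\to\infty$, then $\int^\infty dt/a=\infty$.*

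*(ii) Suppose $I<\infty$. Given $\rho_0>0$, $k$ and $\epsilon>0$, there is a torus carrying data within $\epsilon$ of the flat FRW data of density $\rho_0$, in the $C^k$ norm of the physical FRW metric, with the following property. These data, and all data sufficiently near them, freeze out with $\kappa>0$.*

**Theorem 2 (generic law).** *Suppose $\nu(\rho)\to n<2/3$ as $\rho\to0$. Any flat FRW dust data on any torus have a neighborhood $\mathcal U$ in which all data freeze out. Exactly one of the following holds for each solution.*

*(a) $\kappa=0$, $h_\infty$ is flat, $\phi/\langle\rho\rangle\to1$, and $a\ddot a/\dot a^2\to1-3n/2$.*

*(b) $\kappa>0$, and (8) holds.*

*The data of type (b) are open in $\mathcal U$, and dense in $\mathcal U$ even in the $C^\infty$ topology.*

Generic solutions therefore saturate the universal bound of Theorem 1(i) at late times. The proofs occupy Section 3.

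## 2. Examples

We apply the theorems to the three families of [3].

1) Let $g=A\rho[1+(\rho/\rho_{car})^{q(n-1)}]^{1/q}$ with $q>0$. The original model is $q=1$. For $0<n<1$ we have $\nu\to n$ and $I<\infty$. The solutions with $\kappa>0$ obey

$$a\propto t^{1/n}\qquad(t\to\infty).$$

For $n\ge1$ we have $\nu\ge1$ everywhere, and no solution covered by Theorem 1(i) ever accelerates. The model thus admits acceleration exactly when $n<1$. For $n=0.2$ the generic law is $t^5$ in place of $t^{10/3}$. For $n=0.8$ the FRW solution decelerates as $t^{5/6}$, while the solutions of Theorem 1(ii) accelerate as $t^{5/4}$.

2) Let $g=D[1+(\rho/\rho_{car})^q]^{1/q}$ with $q>0$. Here $n=0$, and Theorem 2 shows that all nearby solutions approach the de Sitter rate $H=\sqrt D$.

3) Let $g=A\rho+B\rho^n|\log\rho|^q$ at low density, with $B>0$. For $0<n<1$ the logarithm does not change the limit of $\nu$. For $n=1$, we have $I<\infty$ exactly when $q>2$. There are then solutions with $\dot a\to\infty$, although the flat FRW solution decelerates at late times.

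## 3. The Inhomogeneous Dust Universe

### 3.1 *Equations of motion*

Fix Euclidean coordinates on the torus and a reference value $a_1$, and put $s=\ln(a/a_1)$. Indices are moved with $h$, whose connection and curvature are $\nabla$, $R_{ij}$ and $R$. Let $au_i$ be the covariant spatial components of the dust four-velocity. Define

$$\chi^i{}_j=a\Sigma^i{}_j,\quad W=\sqrt{1+|u|^2},\quad v^i=u^i/W,\quad \mu=a^2\rho,\quad M=e^s\sqrt{\det h}\,\mu W .$$

Then $Q=|\chi|^2+\mu(W^2-\frac12)$. The function $g$ enters only through the comoving Hubble radius

$$\lambda=\frac1{aH}=\frac{1}{a\sqrt{g(w/a^2)}},\qquad \int\lambda\,ds=\int\frac{dt}{a}.$$

Put $b=\lambda N$ and $\mathcal D=\partial_s+bv^j\partial_j$. The constraints are the vanishing of

$$\tau=\operatorname{tr}\chi,\qquad \mathcal C=R-|\chi|^2-2\mu W^2+2w,\qquad \mathcal P_j=\nabla^k\chi_{kj}-\tfrac12\partial_j\tau+\mu Wu_j .$$

As in [14], we add a covector $Z$, which vanishes on physical solutions. The evolution equations are (6) together with

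$$h'=2b\chi+2(N-1)h,\tag{9}$$

$$\begin{aligned}\chi_{ij}'=-(1+N)\chi_{ij}+\lambda\Big[&\nabla_i\nabla_jN-N\big(R_{ij}+\nabla_{(i}Z_{j)}\big)+2N\chi_{ik}\chi^k{}_j\\&+N\mu u_iu_j+\big(\tfrac c3-Nw+\tfrac12N\mu\big)h_{ij}\Big],\end{aligned}\tag{10}$$

$$Z'=-2b\,\mathcal P,\tag{11}$$

$$\mathcal Du_i=-u_i+\tfrac12bWv^jv^k\partial_ih_{jk}-\lambda W\partial_iN,\qquad \mathcal DM=-\lambda M\,\partial_i(Nv^i).\tag{12}$$

For $Z=\tau=0$, equations (9) and (10) are the ADM equations of (4). Equations (12) are the geodesic and continuity equations.

Replace $Z$ by $V_j=Z_j+h^{kl}(\partial_kh_{lj}-\frac12\partial_jh_{kl})$. Let $*$ denote contractions with coefficients depending smoothly on $h$. Then

$$R_{ij}+\nabla_{(i}Z_{j)}=-\tfrac12h^{kl}\partial_k\partial_lh_{ij}+\partial_{(i}V_{j)}+\partial h*\partial h+\partial h*V .$$

The derivatives of $\chi$ cancel between (9) and (11), leaving

$$V'=-\partial N+\lambda\big(\chi*\partial N+N\chi*\partial h-2N\mu Wu\big).$$

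Let $X=(h-\delta,\chi,V,u,M,w)$, and let $\|X\|_{(m)}$ be its norm in

$$H^{m+1}\times H^m\times H^m\times H^{m+1}\times H^m\times\mathbb R .$$

Write $\|\cdot\|_m$ for the $H^m$ norm. The system takes the form $L_XX=\mathcal F(X)$. For $Y=(\tilde h,\tilde\chi,\tilde V,\tilde u,\tilde M,\tilde w)$, the linear operator $L_XY$ has the six components

$$\tilde h'-2b\tilde\chi,\qquad \tilde\chi'_{ij}+2\tilde\chi_{ij}-b\big(\tfrac12h^{kl}\partial_k\partial_l\tilde h_{ij}-\partial_{(i}\tilde V_{j)}\big),\qquad \tilde V',$$

$$\mathcal D\tilde u_i+\tilde u_i-\tfrac12bWv^jv^k\partial_i\tilde h_{jk},\qquad \mathcal D\tilde M,\qquad \tilde w' .$$

The right side is

$$\mathcal F=\big(2(N-1)h,\,-(N-1)\chi,\,-\partial N,\,0,\,0,\,-2\langle NQ\rangle\big)+\lambda\mathcal F_1(X),\qquad \mathcal F_1(0)=0.$$

Below, $w,M\ge0$. Constants $C$ may depend on $m$, on a bound for $\|X\|_{(m)}$, and on lower bounds for $h$ and $s$. They do not depend on $\lambda$.

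The mean-zero function $\psi=N-1$ solves

$$-\Delta\psi+(w+Q)\psi-\langle Q\psi\rangle=\langle Q\rangle-Q .$$

By Poincaré's inequality, this operator is coercive on mean-zero functions, uniformly as $w,Q\to0$. So for $m\ge2$, the lapse $N\in H^{m+2}$ is a smooth function of $(h,w,Q)\in H^{m+1}\times\mathbb R\times H^m$. It equals $1$ when $Q=0$, and it is positive when $w>0$ by the maximum principle. Since $H^m$ is an algebra, $\mathcal F_1$ is a smooth map in the norm $\|\cdot\|_{(m)}$, and

$$\|N-1\|_{m+2}\le C\|Q\|_m\le C\big(\|\chi\|_m^2+e^{-s}\|M\|_m\big),\qquad \|\mathcal F\|_{(m)}\le C\big(\lambda\|X\|_{(m)}+\|Q\|_m\big).\tag{13}$$

### 3.2 *The energy estimate*

Dust causes an apparent loss of one derivative, which Hadžić and Speck [15] overcame in wave gauge. Here we recover the derivative from the curl and a corrected divergence of the velocity.

**Lemma 1.** *Let $m\ge3$ and $r\in\{m-1,m\}$. There is an energy $\mathcal E$, equivalent to $\|Y\|_{(r)}^2$, such that*

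$$\mathcal E'+4\|\tilde\chi\|_r^2\le C\Lambda\mathcal E+C\mathcal E^{1/2}\|L_XY\|_{(r)},\qquad \Lambda=\lambda+\|u\|_m+\|u'\|_m+\|h'\|_m .$$

*The equivalence constants depend only on $\|h\|_m$, $\|u\|_m$ and the lower bound for $h$.*

*Proof.* The matrix $P^{il}=h^{il}-v^iv^l$ is positive definite. Define

$$d_{lij}=\tfrac12\partial_l\tilde h_{ij}-h_{l(i}\tilde V_{j)},\qquad \omega_{ij}=\partial_i\tilde u_j-\partial_j\tilde u_i,$$

$$\Theta=P^{il}\partial_l\tilde u_i-Wv^jv^k\big(\tilde\chi_{jk}-\tfrac12v^l\partial_l\tilde h_{jk}\big)-Wv^k\tilde V_k .$$

Let $\approx$ denote equality up to terms with $H^r$ norm at most $C(\Lambda\|Y\|_{(r)}+\|L_XY\|_{(r)})$. The definition of $L_X$ gives

$$d_l'\approx b\,\partial_l\tilde\chi,\qquad \tilde\chi'+2\tilde\chi\approx bh^{kl}\partial_kd_l,\qquad \mathcal D\omega+\omega\approx0 .$$

It also gives

$$\begin{aligned}
\mathcal D(P^{il}\partial_l\tilde u_i)&\approx-P^{il}\partial_l\tilde u_i+\tfrac12bWv^jv^kP^{il}\partial_i\partial_l\tilde h_{jk},\\
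\mathcal D\big(\tilde\chi_{jk}-\tfrac12v^l\partial_l\tilde h_{jk}\big)&\approx-2\tilde\chi_{jk}+b\big(\tfrac12P^{il}\partial_i\partial_l\tilde h_{jk}-\partial_{(j}\tilde V_{k)}\big),\\
\mathcal D\tilde V_k&\approx bv^j\partial_j\tilde V_k .
\end{aligned}$$

In $\mathcal D\Theta$ the terms $\partial^2\tilde h$ and $\partial\tilde V$ cancel. The remaining terms with a factor $v$ are errors, because $\Lambda\ge\|u\|_m$. Thus $\mathcal D\Theta+\Theta\approx0$. Finally, $\tilde h'$, $\tilde V'$, $\tilde u'+\tilde u$ and $\mathcal D\tilde M$ are all $\approx0$.

Take

$$\mathcal E=\|(\tilde h,\tilde\chi,\tilde V,\tilde u,\omega,\Theta,\tilde M)\|_r^2+\tilde w^2+\sum_{|J|\le r}\sum_{i,j}\int h^{kl}\,\partial^Jd_{kij}\,\partial^Jd_{lij}\,dx .$$

The system for $(d,\tilde\chi)$ is symmetric, and the other equations are transport equations or ODEs. All coefficients of spatial derivatives have $H^{m+1}$ norm at most $C\lambda$. Integration by parts and the Sobolev commutator estimate therefore give the stated inequality.

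For the equivalence, $d$ and $\tilde V$ control $\partial\tilde h$. The elliptic estimate for

$$P^{il}\partial_i\partial_l\tilde u_j=\partial_j(P^{il}\partial_l\tilde u_i)+P^{il}\partial_i\omega_{lj}-(\partial_jP^{il})\partial_l\tilde u_i$$

then gives $\|\tilde u\|_{r+1}^2\le C\mathcal E$. The reverse bound is immediate. ∎

We will apply Lemma 1 to differences and to derivatives of solutions. Let $X$ and $\hat X$ be solutions, with $\|\hat X\|_{(r+1)}$ bounded. Then

$$L_X(X-\hat X)=\mathcal F(X)-\mathcal F(\hat X)-(L_X-L_{\hat X})\hat X,$$

and Sobolev multiplication gives

$$\|L_X(X-\hat X)\|_{(r)}\le C\big(\lambda+e^{-s}+\|\chi\|_r+\|\hat\chi\|_r\big)\|X-\hat X\|_{(r)}+C|\lambda-\hat\lambda| .\tag{14}$$

For spatial derivatives, translation invariance gives $\partial\mathcal F=D\mathcal F(X)\,\partial X$. The Moser product estimate bounds $[\partial,L_X]X$ by $C\lambda\|X\|_{(m+1)}$. Hence

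$$\|L_X\partial X\|_{(m)}\le C\big(\lambda+e^{-s}+\|\chi\|_m^2\big)\big(1+\|\partial X\|_{(m)}\big)+C\|\chi\|_m\|\partial\chi\|_m .\tag{15}$$

On solutions, (9) and (12) give

$$\|u'+u\|_m\le C\lambda,\qquad \Lambda\le C\big(\lambda+e^{-s}+\|\chi\|_m^2+\|u\|_m\big).\tag{16}$$

In particular $\int\|u\|_m\,ds\le C(1+\int\lambda\,ds)$.

Now insert (15) into Lemma 1, and use

$$C\mathcal E^{1/2}\|\chi\|_m\|\partial\chi\|_m\le\|\partial\chi\|_m^2+C'\|\chi\|_m^2\mathcal E .$$

Gronwall's inequality and induction on $m$ give the following **persistence property**. On any interval $[s_0,s_*)$, finite or infinite, suppose $h$ is uniformly positive and $\sup\|X\|_{(3)}$, $\int\|\chi\|_3^2$ and $\int\lambda$ are bounded. Then $\sup\|X\|_{(m)}$ and $\int\|\chi\|_m^2$ are bounded for every $m$, in terms of these bounds and the initial norms.

### 3.3 *The initial value problem*

**Lemma 2.** *Data determine a unique smooth local solution of (4), in both time directions. It continues as long as $\|X\|_{(3)}$ is bounded and $h$, $M$, $w$ have positive lower bounds. On compact intervals it depends continuously on the data in each norm $\|\cdot\|_{(m)}$, $m\ge3$.*

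*Proof.* Start with $Z=0$, and iterate $L_{X_j}X_{j+1}=\mathcal F(X_j)$. Each step consists of ODEs, a linear wave equation for the metric, and linear transport equations.

Lemma 1 with $r=m$ bounds the iterates on a short interval. The bound closes because the equivalence constants involve only lower norms, which stay near their initial values. Lemma 1 with $r=m-1$, and the estimate leading to (14), give contraction. This is the usual quasilinear iteration [16]. Persistence gives smoothness and the continuation criterion. Equation (14) gives uniqueness and continuous dependence.

It remains to propagate the constraints. Let $\mathcal G_{ab}$ be the difference of the two sides of the Einstein equation in (4). The dust stress tensor is conserved by (12). The cuscuton stress tensor has divergence $\zeta|\partial\phi|(\tau/a)\mathbf n_b$. So $\operatorname{div}\mathcal G$ is a multiple of $\tau$.

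The Gauss and Codazzi equations and (10) give, up to undifferentiated multiples of $\tau$,

$$a^2\mathcal G_{\mathbf{nn}}=\tfrac12\mathcal C,\qquad a\,\mathcal G_{\mathbf nj}=\mathcal P_j-\tfrac12\partial_j\tau,\qquad \mathcal G_{ij}=-\nabla_{(i}Z_{j)}+\big(\tfrac12\mathcal C+\nabla\!\cdot\! Z\big)h_{ij}.$$

Put $\partial_0=b^{-1}\partial_s$ and $\mathcal B=\mathcal C+\nabla\cdot Z$. The trace of (10), combined with (6), and equation (11) give

$$\partial_0\tau=-\mathcal B+(1-3N)\tau/b,\qquad \partial_0Z=-2\mathcal P .$$

Thus $\mathcal C$ and $\mathcal P$ are linear in $(\tau,Z)$ and their first derivatives. Modulo such linear terms, the Bianchi identity reads

$$\partial_0\mathcal C=2\nabla\!\cdot\!\mathcal P-\Delta\tau,\qquad \partial_0\mathcal P+\tfrac12\nabla\mathcal B=-\tfrac12\Delta Z+\tfrac12\nabla\mathcal B .$$

It follows that $\partial_0^2\tau=\Delta\tau$ and $\partial_0^2Z=\Delta Z$, modulo the same terms. This is a homogeneous linear wave system with zero initial data. Hence $\tau=Z=0$, and so $\mathcal G=0$. ∎

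### 3.4 *Freezing out*

We use the theorem of Schoen–Yau and Gromov–Lawson [17]: *a metric on $T^3$ with nonnegative scalar curvature is flat.* In particular, every metric on $T^3$ has a point where $R\le0$. Kleban and Senatore [18] applied this fact to inhomogeneous inflation.

**Lemma 3.** *There are constants $\epsilon_0>0$ and $C_0\geq1$, depending only on the coordinate torus, with the following property. Suppose $\|X(0)\|_{(3)}\le\epsilon\le\epsilon_0$, and $\int_0^{s_*}\lambda\,ds\le1$. Then on $[0,s_*)$,*

$$\|X\|_{(3)}\le C_0\epsilon,\qquad w\ge\min\mu\ge\tfrac12e^{-s}\min\mu(0),\tag{17}$$

$$w(0)-w(s)\le C_0\Big[\Big(\|\chi(0)\|_0+\int_0^s\lambda\Big)^2+\int M(0)\,dx\Big].\tag{18}$$

*If $s_*$ is finite, the solution extends past it. If $s_*=\infty$, the solution freezes out.*

*Proof.* Apply Lemma 1 with $Y=X$ and $r=m=3$. While $\|X\|_{(3)}$ stays below a fixed small constant, (13) and (16) give

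$$\mathcal E'+4\|\chi\|_3^2\le C\big(\lambda+e^{-s}+\|u\|_3\big)\mathcal E+C\mathcal E^{1/2}\|\chi\|_3^2 .$$

The last term is absorbed on the left, and the coefficient of $\mathcal E$ has bounded integral. Hence $\mathcal E+\int\|\chi\|_3^2\le C\epsilon^2$. This closes the bootstrap for small $\epsilon_0$.

By (12), $|\mathcal D\ln M|\le C\epsilon\lambda$, which gives the lower bound on $\mu$. At a point where $R\le0$, the constraint $\mathcal C=0$ gives $w\ge\mu$. This proves (17), and Lemma 2 gives the extension.

Equation (10) implies $\|\chi\|_0'+\frac32\|\chi\|_0\le C\lambda$. By Young's inequality, $\int\|\chi\|_0^2\le C(\|\chi(0)\|_0+\int\lambda)^2$. The integral $\int M\,dx$ is conserved, so integrating $w'=-2\langle NQ\rangle$ gives (18).

Now let $s_*=\infty$. By persistence, $\lambda+\|Q\|_m$ is integrable for every $m$. So are $h'$, $M'$, $\chi'+2\chi$ and $u'+u$ in every Sobolev norm. Therefore $h$ and $M$ converge, $\chi$ and $u$ tend to zero, and $N\to1$. The limit of $M$ is positive by (17), and $w$ decreases to a limit $\kappa\ge0$.

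Finally, let $e$ be the energy of a causal geodesic relative to $\mathbf n$. The geodesic equation and $H>0$ give

$$(\ln e)'\le\lambda\big(N|\chi|+|\nabla N|\big),$$

so $e$ is bounded. Also $t=\int ds/H\to\infty$, because $H$ decreases. The affine length $\int N\,dt/e$ is therefore infinite. ∎

### 3.5 *Which Models Can Accelerate?*

For $\kappa_0>0$, define

$$\ell(a_1,\kappa_0)=\int_{a_1}^\infty\frac{da}{a^2\sqrt{g(\kappa_0/2a^2)}}=\frac1{\sqrt{2\kappa_0}}\int_0^{\kappa_0/2a_1^2}\frac{d\rho}{\sqrt{\rho g(\rho)}} .\tag{19}$$

*Proof of Theorem 1(i).* The inequality follows from (7) and $Q\ge0$. By (6), $w$ never exceeds its initial value $w_0$. Hence $\int dt/a\ge\ell(a_0,2w_0)$, where $a_0$ is the initial scale factor. The right side is infinite when $I=\infty$. ∎

If $I<\infty$, then $\ell\to0$ as $a_1\to\infty$. Consider the following conditions at $s=0$:

$$\|X\|_{(3)}<\epsilon_0,\qquad \ell<1,\qquad w-C_0\Big[(\|\chi\|_0+\ell)^2+\int M\,dx\Big]>\frac{\kappa_0}2 .\tag{20}$$

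While $w\ge\kappa_0/2$, we have $\int\lambda\le\ell$. Then (18) keeps $w$ above $\kappa_0/2$ by a fixed margin. So **the open conditions (20) imply freeze-out with $\kappa>0$.**

*Proof of Theorem 1(ii).* On $(\mathbb R/2\pi\mathbb Z)^3$, define one-forms by $e_1+ie_2=e^{ix^3}(dx^1+i\,dx^2)$. Take

$$h_\beta=e^{2\beta}e_1^2+e^{-2\beta}e_2^2+(dx^3)^2,\qquad R[h_\beta]=-2\kappa_0,\quad \kappa_0=\sinh^22\beta .$$

This is a circularly polarized wave of Bianchi type VII$_0$. At $a=L\ge1$, choose

$$h=h_\beta,\qquad \chi=u=0,\qquad \rho=\rho_0,\qquad \phi=\rho_0+\kappa_0/L^2 .$$

The constraints hold. In the physical coordinates $Lx$, these data differ from flat FRW by $O(\beta)$ in $C^k$, uniformly in $L$. Fix a small $\beta>0$.

Consider metrics and shears that are diagonal in the frame $(e_1,e_2,dx^3)$, with spatially constant entries. The Ricci tensor then has the same form, and the shear is divergence free. So the system reduces to ODEs with $N=1$ and $u=Z=0$. Using the constraints, they give

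$$h'=2\lambda\chi,\qquad (\chi^i{}_j)'=-2\chi^i{}_j-\lambda\big(R^i{}_j-\tfrac13R\delta^i_j\big),$$

$$\mu=\rho_0L^3/a,\qquad w=\mu+\tfrac12|\chi|^2-\tfrac12R .$$

While $h$ stays in a small neighborhood of $h_\beta$ on which $R\le-\kappa_0$, we have $w\ge\kappa_0/2$. Hence $\int\lambda\le\ell_L:=\ell(L,\kappa_0)$, and the ODEs give

$$|\chi|\le C\ell_L,\qquad |h-h_\beta|\le C\ell_L^2 .$$

For large $L$, the metric therefore never leaves that neighborhood.

Choose $a_1\ge L$ so late that $\mu\le\ell_L^2$. At that time $w=\kappa_0+O(\ell_L^2)$, $\int M\,dx=O(\ell_L^2)$ and $\|X\|_{(3)}\le C(\beta+\ell_L)$. So (20) holds when $\beta$ is small and $L$ is then taken large. By Lemma 2, it also holds for all data sufficiently near the chosen ones. ∎

### 3.6 *What Is the Generic Expansion Law?*

We prove Theorem 2 in four steps.

*Step 1: all nearby data freeze out.* Choose $n_1\in(n,2/3)$, and put $\alpha=1-3n_1/2\in(0,1)$. At low density, $g(\rho)\ge\rho^{n_1}/C$. Let $\bar\rho(a)\propto a^{-3}$ be the FRW density.

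The FRW solution has $\|X(0)\|_{(3)}=O(1/a_1)$. Take $a_1$ large. By Lemma 2, all data in a neighborhood $\mathcal U$ reach $s=0$ with $\|X\|_{(3)}<\epsilon_0/C_0$ and $\rho>\bar\rho/2$. While $\int\lambda\le1$, (17) gives $\phi\ge\bar\rho/4$. Consequently

$$\lambda\le\frac{1}{a\sqrt{g(\bar\rho/4)}}\le Ca^{-\alpha}.$$

For large $a_1$, this bound has integral below $1/2$ on $s\ge0$. So the solution is global, and it freezes out by Lemma 3. By [17], $\kappa=0$ exactly when $h_\infty$ is flat.

*Step 2: type (b) is open.* Suppose $\kappa>0$, and move the reference value $a_1$ to a much later time. This only decreases $M$, so $\|X\|_{(3)}<\epsilon_0$ still holds. As $a_1\to\infty$, the quantities $\chi$, $M$ and $\ell(a_1,\kappa)$ at the reference time tend to zero, while $w\ge\kappa$. So (20) holds with $\kappa_0=\kappa$. Lemma 2 gives openness.

*Step 3: the flat case.* Return to the reference value of Step 1, and suppose $\kappa=0$. In this step, $O(\cdot)$ refers to every Sobolev norm. The constants are uniform for data in $\mathcal U$ that range over a bounded subset of $C^\infty$.

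Since $N-1$ is integrable, (10) and $\lambda\le Ce^{-\alpha s}$ give $\chi=O(e^{-\alpha s})$. Suppose $\chi=O(e^{-\sigma s})$ with $\alpha\le\sigma\le1$, and put $\sigma_1=\min(\sigma+\alpha,1)$.

Then $Q$ and $N-1$ are $O(e^{-\sigma_1s})$. Integrating (6) and (9) from infinity gives the same bound for $w$ and $h-h_\infty$. It also holds for $R_{ij}$, because $h_\infty$ is flat. The bracket in (10) is therefore $O(e^{-\sigma_1s})$, and so is $\chi$. After finitely many repetitions,

$$\chi,\quad Q,\quad h-h_\infty=O(e^{-s}).\tag{21}$$

Let $\bar M=\int M\,dx/\operatorname{Vol}(h)$, which is constant. By (21), both $\langle\mu\rangle$ and $2\langle NQ\rangle$ equal $e^{-s}(\bar M+o(1))$. So does

$$w=2\int_s^\infty\langle NQ\rangle\,ds .\tag{22}$$

Thus $\phi/\langle\rho\rangle\to1$ and $\langle NQ\rangle/w\to1/2$. Equation (7) completes the proof of (a).

*Step 4: type (b) is dense.* Suppose instead that all data in some $C^\infty$ neighborhood of the data of $X$ have $\kappa=0$. Let $\xi$ be a nonconstant transverse traceless plane wave on the flat torus $h_\infty$. The linearized scalar curvature at $h_\infty$ vanishes on $\xi$. The linearized Ricci tensor is $-\frac12\Delta_\infty\xi\ne0$.

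Fix a large time $s_1$. Below, $\theta>0$ is small depending on $s_1$, but the constants depend on neither. At time $s_1$, set $\hat h=h+\theta\xi$ and $\hat w=w$, and let $\hat\chi$ be the $\hat h$-traceless part of $\chi$. Determine $\hat\mu$ and $\hat u$ from the constraints

$$\mu W^2=w+\tfrac12\big(R-|\chi|^2\big),\qquad \mu Wu_j=-\nabla^k\chi_{kj}.$$

By (21) and the choice of $\xi$, the right sides change by $O(\theta e^{-s_1}+\theta^2)$. Also $e^{s_1}\mu$ is bounded below by (17), and it is bounded in every Sobolev norm. Hence $\hat M-M$ and $\hat u-u$ are $O(\theta)$, and

$$\|\hat X-X\|_{(3)}(s_1)\le C\theta .$$

Evolve $\hat X$ back to the initial time. As $\theta\to0$, its data converge in $C^\infty$ to those of $X$. So by assumption $\hat X$ has $\kappa=0$, and it obeys (21) and (22) with uniform constants.

Let $D_*=\sup_{s\ge s_1}\|\hat X-X\|_{(3)}$, which is finite. By (21), $\|\hat Q-Q\|_3\le Ce^{-s}D_*$. Subtracting the two versions of (22) gives $|\hat w-w|\le Ce^{-s}D_*$.

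Both $w$ and $\hat w$ are at least $e^{-s}/C$, and $\partial\ln\lambda/\partial\ln w=-\nu/2$ is bounded. Therefore

$$|\hat\lambda-\lambda|\le Ce^{-\alpha s}D_* .$$

The right side of (14), with $r=3$, is thus at most $Ce^{-\alpha s}D_*$. Lemma 1 gives $D_*\le C\theta+Ce^{-\alpha s_1}D_*$. So $D_*\le C\theta$ for large $s_1$.

Equation (9) now gives $\|\hat h'-h'\|_3\le C\theta e^{-\alpha s}$. Integrating,

$$\hat h_\infty=h_\infty+\theta\xi+O(\theta e^{-\alpha s_1})\quad\text{in }H^3 .$$

Consequently, in $H^1$,

$$R_{ij}[\hat h_\infty]=-\tfrac12\theta\,\Delta_\infty\xi_{ij}+O\big(\theta e^{-\alpha s_1}+\theta^2\big).$$

This is nonzero if $s_1$ is large and $\theta$ is then small. But $\hat h_\infty$ is flat, a contradiction. ∎

### 3.7 *Comparison with Quintessence*

On flat FRW, the $\rho^n$ model has the expansion history of quintessence with $p/\rho=n-1$ [3]. For a scalar field with an exponential potential, Ringström [19] proved that accelerated power-law expansion is nonlinearly stable, with the same exponent. In that theory the residual curvature enters the Friedmann equation linearly and becomes negligible beside $H^2$.

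Here the curvature also becomes negligible beside $H^2$. However, in (5) it competes only with the dust and the shear, and it outlasts both. For $0<n<2/3$ the correspondence with quintessence therefore fails generically at late times, and the effective equation of state tends to

$$\frac p\rho=\frac{2n}3-1 .$$

The change is not an effect of averaging. Along each dust worldline, proper time is asymptotic to $t$, and $a^3\rho$ converges. So in Example 1, every dust element measures $\rho\propto t^{-3/n}$ in place of $t^{-2/n}$.

## 4. Discussion

We have extended Cardassian acceleration from exact FRW solutions to open sets of solutions without symmetry. Where the homogeneous power-law model accelerates, all nearby solutions eventually accelerate too, and generically they do so faster. The threshold for acceleration rises from $n<2/3$ to $n<1$, and no solution with closed slices and $E+S\ge0$ can improve on it.

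The theorems concern the action (3), and other completions of (1) may behave differently. The existence results are for dust on a torus, with increasing $g$. For $2/3\le n<1$ we obtain open sets on large tori, and we do not claim genericity on a fixed torus.

The new regime begins when $\kappa/a^2$ overtakes $\rho$. For the wave of Section 3.5, this takes an expansion by a factor of about $\rho_0L^2/\kappa_0$. For small perturbations it thus lies in the far future. It changes the predicted fate of a Cardassian universe, but it does not make $n>2/3$ an explanation of the acceleration seen today.
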